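\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,paralist}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathbf E}
\newcommand{\p}{\mathbf P}
\newcommand{\I}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\eqd}{\stackrel d=}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fS}{\mathfrak S}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}

\begin{document}
\title{\bf All solutions of the fixed point equations\\ for self-similar real trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Broutin and Sulzbach introduced a family of fixed point equations for height functions and for compact measured metric spaces. For one scaling exponent $\alpha$, they proved uniqueness up to a constant among continuous excursions and among spaces of full support. We find all solutions of both equations, for every exponent, with no assumption of moments, sign, regularity or support. A process solves the first equation if and only if it is the sum of two strictly (semi)stable processes, one running along the contour of a canonical tree and the other along its branches. Non-zero continuous solutions exist exactly at the exponents $1$, $1/2$, $\alpha$ and $\alpha/2$. A compact space solves the second equation if and only if it is a multiple of that tree with Poisson decorations, planted according to a measure which may be singular to the mass. We give necessary and sufficient conditions for the iterates to converge in the uniform and Gromov--Hausdorff--Prokhorov topologies, and we show that the tree always has dimension $1/\alpha$.
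\end{abstract}

\section{Introduction}

Aldous \cite{Al} showed that the Brownian continuum random tree splits into three rescaled independent copies of itself, and that so does the Brownian excursion. The dual trees of recursive triangulations of the disk have similar decompositions \cite{CLG,BS15}. Broutin and Sulzbach \cite{BS} placed these examples in one framework with two equations. One is for compact measured metric spaces. The other is for height functions and has the form
\begin{equation}\label{fix:X}
X\eqd\sum_{i=1}^K R_i^\beta\,X_i\circ\ell_i ,
\end{equation}
where the $X_i$ are independent copies of $X$, the $R_i$ are random weights and the $\ell_i$ are random time changes. Their main theorem concerns one explicit exponent $\beta=\alpha$. It states that \eqref{fix:X} has exactly one solution with a given mean among non-negative continuous excursions, and that this excursion encodes the support of the measure of any corresponding compact solution of the metric equation. Four questions remain.
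\begin{compactitem}
\item[(i)] \emph{What solves \eqref{fix:X} when sign, regularity, terminal value and exponent are all free?}
\item[(ii)] \emph{What can a compact solution look like outside the support of its measure?}
\item[(iii)] \emph{From exactly which initial laws do the iterates converge?}
\item[(iv)] \emph{Is the dimension of the tree always $1/\alpha$?}
\end{compactitem}

For real random variables, the analogue of (i) is the classification of the fixed points of the smoothing transform \cite{DL,FJ,ABM,AM}. Meiners and Mentemeier \cite{MM} extended it to vectors with similarity matrices as weights. There, the solutions are mixtures of (semi)stable laws of a single index. In \eqref{fix:X} two different indices turn out to coexist. On function spaces, the contraction method \cite{NS} gives uniqueness within classes defined by moments.

Concerning (ii), Albenque and Goldschmidt \cite{AG} noticed that the Brownian tree remains a fixed point when it is given massless Poisson hair. This was extended in \cite[Proposition 3]{BS} to equations in which masses and distances are scaled by the same vector, and to stable trees by Chee, Rembart and Winkel \cite{CRW}. These are examples, with no converse. For (iii), Gromov--Hausdorff--Prokhorov convergence is proved in \cite[Theorem 2]{BS} for trees of full support whose height has a moment of order $1+\lfloor1/\alpha\rfloor$, a condition that the authors suspected was not optimal. The results of \cite{RW,CRW} on related equations also assume moments. Finally, \cite[Theorems 4 and 5]{BS} answer (iv) when the weights have a density and a negative moment.

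We answer the four questions for every equation of \cite{BS}. As a special case, the head of the Brownian snake is characterized as the only non-zero solution, up to scale, of Aldous' equation with exponent $1/4$.

\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:set} defines the equations and their candidate solutions, and Section~\ref{sec:res} states the results. The answers to (i)--(iii) are proved in Section~\ref{sec:proofs} and the geometric statements in Section~\ref{sec:geo}. Section~\ref{sec:app} treats examples. Two technical lemmas are deferred to the appendix.

\section{Settings and preliminaries}\label{sec:set}

Throughout, $U,U_1,U_2,\dots$ are uniform on $[0,1]$ and independent of everything else. The norm $\|\cdot\|$ of a function is its supremum norm, and $C$ is a constant that may change from line to line.

\subsection{The two equations}

Fix a rooted plane tree $\Gamma$ with vertices $[K]=\{1,\dots,K\}$ in depth-first order, where $K\ge2$. Let $\Gamma_i$ consist of $i$ and its descendants, and call $i$ \emph{inner} if it has a child. Fix also a pair $(R,S)$ of random vectors in $(0,1)^K$ with $\sum R_i=\sum S_i=1$. Their joint law is arbitrary. Let $\p(J=j\mid R,S)=S_j$, and let $\alpha\in(0,1)$ be the unique solution of
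\[
\E\sum_i R_i^\alpha\I{J\in\Gamma_i}=1 .
\]
We write $\omega(q)=\E\sum_iR_i^q$, so that $\omega(q)<1$ for $q>1$. Let $\mathbb G$ be the smallest closed subgroup of $(0,\infty)$ that almost surely contains $R_1,\dots,R_K$. The exponent $\beta>0$ is arbitrary.

\medskip\noindent\textsc{Processes.}
Let $\xi$ be uniform on $(0,1)^K$ and independent of $(R,S)$. Walk around $\Gamma$ and fill $[0,1]$ from left to right. A leaf $i$ receives one interval of length $S_i$. An inner vertex $i$ receives an interval of length $\xi_iS_i$ at its first visit and one of length $(1-\xi_i)S_i$ at its last. Let $\Lambda_i$ be the set received by $i$, and put $\ell_i(t)=\operatorname{Leb}(\Lambda_i\cap[0,t])/S_i$. This defines \eqref{fix:X}, where the copies $X_i$ are independent of $(R,S,\xi)$. For excursions it is the equation of \cite[Section 2.4]{BS}.

By a \emph{process} we mean any jointly measurable real process on $[0,1]$ with $X(0)=0$. Its \emph{law} is the law of $(X(1),(U_a,X(U_a))_{a\ge1})$. For c\`adl\`ag processes, equality of these laws is the usual equality in distribution. The law of the right-hand side of \eqref{fix:X} depends only on that of $X$, as one sees from Lemma~\ref{lem:marks} below.

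\medskip\noindent\textsc{Spaces.}
Let $\mathbb K$ be the set of isometry classes of compact rooted metric spaces with a probability measure, endowed with the Gromov--Hausdorff--Prokhorov (GHP) distance. The height $\|\fX\|$ is the largest distance to the root, and $a\fX$ is $\fX$ with distances multiplied by $a$. Given a law $\nu$ on $\mathbb K$, take independent spaces $\fX_i$ of law $\nu$, independent of $(R,S)$, and sample a point $\eta_i$ from the measure of each. Multiply the distances of $\fX_i$ by $R_i^\beta$ and its measure by $S_i$. Whenever $j$ is a child of $i$, identify the root of $\fX_j$ with $\eta_i$. Let $\phi(\nu)$ be the law of the glued space, rooted at the root of $\fX_1$. The map $\phi$ is weakly continuous \cite[Section 2.3]{BS}, and the second equation is
\begin{equation}\label{fix:tree}
\nu=\phi(\nu).
\end{equation}

\subsection{The expansion and the canonical tree}

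Let $\Theta_n=[K]^n$ and $\Theta=\bigcup_n\Theta_n$. We call words \emph{cells}, and write $v^-$ for $v$ without its last letter. The \emph{environment} is a family $(R^v,S^v,\xi^v)_{v\in\Theta}$ of independent copies of $(R,S,\xi)$. A superscript $v$ indicates an object built from the environment shifted to $v$. Starting from $V_\emptyset=L_\emptyset=1$ and $\ell_\emptyset(t)=t$, set
\[
V_{vi}=V_vR_i^v,\qquad L_{vi}=L_vS^v_i,\qquad \ell_{vi}=\ell_i^v\circ\ell_v .
\]
The function $\ell_v$ increases on a finite union $\Lambda_v$ of intervals, of total length $L_v$. Up to endpoints, the sets $\Lambda_v$, $v\in\Theta_n$, partition $[0,1]$. Let $P_n(t)=\{v\in\Theta_n:0<\ell_v(t)<1\}$. With independent copies $X_v$ of $X$, the $n$-th iterate of \eqref{fix:X} is $X^{(n)}=\sum_{v\in\Theta_n}V_v^\beta X_v\circ\ell_v=\Delta_n+\Sigma_n$, where
\[
\Delta_n(t)=\sum_{v\in\Theta_n:\,\ell_v(t)=1}V_v^\beta X_v(1),\qquad
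\Sigma_n(t)=\sum_{v\in P_n(t)}V_v^\beta X_v(\ell_v(t)).
\]

We use the following facts from \cite[Theorem 1, Propositions 7 and 13]{BS}. Almost surely, the functions $Z_n(t)=\sum_{v\in P_n(t)}V_v^\alpha$ converge uniformly to a continuous excursion $Z$.\footnote{Away from the endpoints of the $\Lambda_v$, $Z_n$ is the function $Q_n$ of \cite{BS}. At an endpoint it differs from a one-sided limit by at most one term.} This excursion is positive on $(0,1)$ and satisfies $Z=\sum_iR_i^\alpha Z^i\circ\ell_i$ and $\E Z(U)=1$, and $\|Z\|$ has all moments. Let $(\cT,d,\mu,\rho)$ be the real tree encoded by $Z$, with projection $\pi:[0,1]\to\cT$ and mass measure $\mu=\pi_*\operatorname{Leb}$. The measure $\mu$ has no atoms. For each $n$, the tree is glued from the \emph{pieces} $\cT_v=\pi(\overline{\Lambda_v})$, $v\in\Theta_n$. The piece $\cT_v$ is a copy of $V_v^\alpha\cT^v$, and we denote its root by $\rho_v$.

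Put $\delta_n=\max_{v\in\Theta_n}V_v^\alpha(1+\|Z^v\|)$. Since $\E\delta_n^l\le C_l\,\omega(\alpha l)^n$, all moments of $\delta_n$ decay exponentially. By the Borel--Cantelli lemma and the convergence of $Z_n$, for each $\gamma>\alpha$ there is $\kappa>0$ such that, almost surely for large $n$,
\begin{equation}\label{eq:small}
\delta_n\le e^{-\kappa n}\qquad\text{and}\qquad\sup_t\sum_{v\in P_n(t)}V_v^\gamma\le e^{-\kappa n}.
\end{equation}
Let $F_n(t)=\sum_{v\in\Theta_n}V_v\I{\ell_v(t)=1}$. For $k\ge n$, the continuous function $\sum_{v\in\Theta_k}V_v\ell_v(t)$ lies between $F_n(t)$ and $F_n(t)+\sum_{v\in P_n(t)}V_v$. Hence $F_n$ converges uniformly to a continuous distribution function $F$, with $F=\sum_iR_iF^i\circ\ell_i$ and $dF(\Lambda_v)=V_v$. This is the time change of \cite[Proposition 15]{BS}. We set $\bar\mu=\pi_*(dF)$.

\subsection{L\'evy processes and decorations}

\noindent\textsc{Two families of L\'evy processes.}
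A L\'evy process $A$ has exponent $\psi$ if $\E e^{\ii\lambda A(t)}=e^{-t\psi(\lambda)}$. For $\gamma\in\{1,\alpha\}$, let $\fS_\gamma$ be the set of exponents with
\[
\psi(r^\beta\lambda)=r^\gamma\psi(\lambda)\qquad(r\in\mathbb G,\ \lambda\in\mathbb R).
\]
They are strictly stable of index $\gamma/\beta$ if $\mathbb G=(0,\infty)$, and strictly semistable otherwise. They satisfy $|\psi(\lambda)|\le C|\lambda|^{\gamma/\beta}$, and $\fS_\gamma=\{0\}$ if $\gamma/\beta>2$.

Let $\psi\in\fS_1$ and $\chi\in\fS_\alpha$. Given the environment, let $A$ have exponent $\psi$, and independently run a L\'evy process with exponent $\chi$ along the branches of $\cT$. Its value $B(t)$ at $\pi(t)$ is described by
\begin{equation}\label{eq:B}
\E\big[e^{\ii\sum_a\lambda_aB(t_a)}\,\big|\,\text{environment}\big]
=\exp\Big(-\int_\cT\chi\Big(\sum_a\lambda_a\I{x\in\llbracket\rho,\pi(t_a)\rrbracket}\Big)dx\Big),
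\end{equation}
where $dx$ is length measure. As $B$ is continuous in probability, it has a measurable version. Set
\[
X^{\psi,\chi}=A\circ F+B .
\]
For the exponent $\lambda^2/2$ we write $W$ for $A$ and $G$ for $B$. Thus $W$ is a Brownian motion and $G$ is the head of the Brownian snake driven by $Z$ \cite{LG}. Since $K^n$ balls of radius $\delta_n$ cover $\cT$, Dudley's entropy integral for $G$ is at most $C\sum_n\sqrt{(n+1)\delta_n}$. So $G$ has a continuous version, and $\|G\|$ has all moments \cite[Chapters 3 and 11]{LT}.

\medskip\noindent\textsc{Decorated trees.}
Let $\mathbb D$ be the set of compact rooted metric spaces with more than one point, without measure, under the rooted Gromov--Hausdorff distance. Let $\fM$ be the set of measures on $\mathbb D$ that are finite on each set $\{\|x\|>\eps\}$. Convergence in $\fM$ is tested on bounded continuous functions that vanish on some $\{\|x\|\le\eps\}$. Write $\theta_r\Pi$ for the image of $\Pi$ under $x\mapsto r^\beta x$, and put
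\[
Q\Pi=\E\sum_i\theta_{R_i}\Pi,\qquad
\fM_\beta=\{\Pi\in\fM:\theta_r\Pi=r\Pi\text{ for all }r\in\mathbb G\}.
\]
The map $Q$ is continuous, by dominated convergence. If $\mathbb G=(0,\infty)$, an element of $\fM_\beta$ is obtained by taking any finite measure on spaces of height one and scaling by $s$ with intensity $s^{-1-1/\beta}ds$. If $\mathbb G=r^{\mathbb Z}$ with $r<1$, it is determined by an arbitrary finite measure on $\{1\le\|x\|<r^{-\beta}\}$.

Let $c\ge0$ and $\Pi\in\fM$. Given the environment, take a Poisson process on $\cT\times\mathbb D$ with intensity $\bar\mu\otimes\Pi$. For each of its points $(y,x)$, attach $x$ by its root to the point $y$ of $c\cT$, without adding mass. Only finitely many of the attached spaces exceed any given height, so the result is compact. We call its law $\nu_{c,\Pi}$. For $c=0$ it is a bouquet with all the mass at the root.

\section{Main results}\label{sec:res}

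\subsection{Characterizations of the solutions}

\begin{thm}[All processes]\label{thm:proc}
Let $\beta>0$.
\begin{compactenum}[i)]
\item A process solves \eqref{fix:X} if and only if it has the law of $X^{\psi,\chi}$ for some $\psi\in\fS_1$ and $\chi\in\fS_\alpha$. The pair $(\psi,\chi)$ is unique.
\item This solution is almost surely essentially bounded if and only if $\chi$ has no jump part. It then has a c\`adl\`ag version.
\item The continuous solutions are the processes
\begin{equation}\label{eq:cont}
c_1F\,\I{\beta=1}+c_2\,W\circ F\,\I{\beta=1/2}+c_3Z\,\I{\beta=\alpha}+c_4G\,\I{\beta=\alpha/2},
\end{equation}
where $c_1,c_3\in\mathbb R$ and $c_2,c_4\ge0$.
\end{compactenum}
\end{thm}

In particular, non-zero solutions exist exactly when $\beta\ge\alpha/2$. The uniqueness statement of \cite[Theorem 1 i)]{BS} is contained in the case $\beta=\alpha$, $X(1)=0$ of part iii). That same equation also has unbounded solutions vanishing at both ends, such as the Cauchy process indexed by $\cT$.

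\begin{thm}[All compact spaces]\label{thm:space}
Let $\beta>0$. The solutions of \eqref{fix:tree} are exactly the laws $\nu_{c,\Pi}$ with $\Pi\in\fM_\beta$ and $c\ge0$, where $c=0$ unless $\beta=\alpha$. The pair $(c,\Pi)$ is unique.
\end{thm}

\subsection{Domains of attraction}

Call a random variable $H\ge0$ \emph{$\beta$-light} if
\begin{equation}\label{eq:light}
\lim_{t\to\infty}\frac1{\sqrt t}\int_t^{t+\sqrt t}e^s\,\p(H>e^{\beta s})\,ds=0 .
\end{equation}
In the one case where $R=(1/K,\dots,1/K)$ almost surely, replace \eqref{eq:light} by $\p(H>x)=o(x^{-1/\beta})$. This last condition is always sufficient, and hence so is $\E H^{1/\beta}<\infty$.

\begin{thm}[Uniform convergence]\label{thm:attrX}
Let $X$ be a continuous process. The iterates $X^{(n)}$ converge in law in $C[0,1]$ if and only if the following hold:
\begin{compactenum}[(a)]
\item $\|X\|$ is $\beta$-light;
\item $\E X(1)=0$ if $\beta<1$, and $X(1)=0$ a.s.\ if $\beta<1/2$;
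\item $\E X(U)=0$ if $\beta<\alpha$, and $X=0$ a.s.\ if $\beta<\alpha/2$;
\item if $\beta=1$, the numbers $\E\sum_{v\in\Theta_n}V_vX_v(1)\I{V_v\|X_v\|\le1}$ have a finite limit $c_1$.
\end{compactenum}
The limit is then \eqref{eq:cont}, with $c_2^2=\E X(1)^2$, $c_3=\E X(U)$ and $c_4^2=\E X(U)^2$ at the respective exponents.
\end{thm}

If $X(1)$ is integrable, (d) holds with $c_1=\E X(1)$. For a law $\nu$ on $\mathbb K$, let $\nu^\circ\in\fM$ be the law of the underlying rooted metric space, restricted to $\mathbb D$.

\begin{thm}[GHP convergence]\label{thm:attrT}
Let $\fX$ have any law $\nu$ on $\mathbb K$, and let $Y$ be the height of a point sampled from its measure. The sequence $\phi^n(\nu)$ converges weakly if and only if
\begin{compactenum}[(a)]
\item $Q^n\nu^\circ$ converges in $\fM$, to $\Pi$ say, and
\item $Y=0$ a.s.\ if $\beta<\alpha$.
\end{compactenum}
Then $\Pi\in\fM_\beta$ and the limit is $\nu_{c,\Pi}$, where $c=\E Y<\infty$ if $\beta=\alpha$ and $c=0$ otherwise. In particular, for $\beta=\alpha$, the iterates converge to the law of $c\cT$ if and only if $\E Y=c$ and $\|\fX\|$ is $\alpha$-light.
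\end{thm}

The initial space need not be a tree, be connected, or have full support. We do not determine the domains of attraction of the discontinuous solutions of \eqref{fix:X}; Proposition~\ref{prop:comp} gives a sufficient condition.

\subsection{Geometry and fractal dimensions}

\begin{thm}[Dimensions]\label{thm:dim}
Almost surely, the Hausdorff and Minkowski dimensions of $\cT$ equal $1/\alpha$. If $R=S$ almost surely then $\bar\mu=\mu$. Otherwise $\bar\mu$ and $\mu$ are almost surely mutually singular.
\end{thm}

So when $R\ne S$, the decorations of a solution follow a measure singular to the one that selects the glue points.

\subsection{Overview of the main techniques}

The variable $X(1)$ solves a scalar smoothing equation, which yields $\psi$. The variable $X(U)$ solves a second one up to an error of higher order, which yields $\chi$. The main point is that these two marginals determine the whole process. The obstacle is that $\Delta_n$ and $\Sigma_n$ are both tied to the planar order of the tree. Lemma~\ref{lem:marks} removes it: the planar order up to a fixed level is decided inside a bounded number of cells of any later level.

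In an iterate of \eqref{fix:tree}, the pieces that remain macroscopic form a nearly Poisson process with a random intensity. A second moment bound and the Hewitt--Savage law identify this intensity as $\bar\mu\otimes\Pi$. The other pieces obey a uniform law of large numbers and build $c\cT$.

\section{Proofs of the characterization and convergence results}\label{sec:proofs}

\subsection{Estimates on the weights}

Let $T$ be a random vector in $[0,1)^K$ with $\E\sum_iT_i=1$. Attach independent copies $T^v$ to the cells, and define products $T_v$ in the same way as $V_v$. If $(\sigma_n)$ is the random walk with step law $\E\sum_iT_i\delta_{-\log T_i}$, then
\begin{equation}\label{eq:m21}
\E\sum_{v\in\Theta_n}T_v\,g(-\log T_v)=\E g(\sigma_n).
\end{equation}
Outside Lemmas~\ref{lem:line} and~\ref{lem:smooth}, the walk is that of $T=R$. Then $\E e^{\sigma_1}=K$, so the step has a finite mean $\bar\sigma>0$ and a finite variance. For $s\in(0,1)$ let $\cL_s=\{v:0<T_v\le s<T_{v^-}\}$ and $\Omega_s=\sum_{v\in\cL_s}T_v$.

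\begin{lem}\label{lem:line}
We have $\E\#\cL_s\le C/s$ and $\E\Omega_s=1$. There is $\delta>0$ such that for each $s$, with probability at least $\delta$, at least $\delta/s$ cells of $\cL_s$ have $T_v\ge\delta s$.
\end{lem}

\begin{proof}
The renewal measure of unit intervals is bounded, so \eqref{eq:m21} gives $\E\#\{v:T_v>s\}\le C/s$. This proves the first bound. The terms of
\[
\Omega_s-1=\sum_v\I{T_v>s}T_v\Big(\sum_iT_i^v-1\Big)
\]
are centred and orthogonal. Hence $\E\Omega_s=1$ and $\E\Omega_s^2\le1+K^2\sum_n(\E\sum_iT_i^2)^n<\infty$. For small $\delta$, the cells with $T_v<\delta s$ contribute at most $C\delta\le1/2$ to $\E\Omega_s$. By the Paley--Zygmund inequality, the others contribute at least $1/4$ to $\Omega_s$ with probability bounded below. Each contributes at most $s$.
\end{proof}

The next lemma is a quantitative form of results in \cite{AM,MM}. We include a proof because we need the error term, and the lattice case with $p=1$.

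\begin{lem}\label{lem:smooth}
Let $p>0$, and let a real variable $Y$ with characteristic function $f$ satisfy $Y\eqd\sum_iT_i^{1/p}Y_i$, with independent copies $Y_i$ independent of $T$. There is a L\'evy exponent $\psi$ such that $\psi(T_i^{1/p}\,\cdot)=T_i\psi$ a.s.\ for all $i$, and $|f(\lambda)-e^{-\psi(\lambda)}|\le C|\lambda|^{2p}$.
\end{lem}

\begin{proof}
We first show that $|1-f(\lambda)|\le C|\lambda|^p$. Iteration gives $Y\eqd\sum_{v\in\cL_s}T_v^{1/p}Y_v$. Choose $M$ with $\p(|Y|>M)<\delta/2$. For some realization of the weights in the event of Lemma~\ref{lem:line}, the sum lies in $[-M,M]$ with conditional probability at least $1/2$. Esseen's inequality \cite{Es} states that, for independent $\zeta_j$ with symmetrizations $\tilde\zeta_j$,
\begin{equation}\label{eq:esseen}
\sup_x\p\Big(\Big|\sum\zeta_j-x\Big|\le1\Big)\le C\Big(\sum\E[\tilde\zeta_j^2\wedge1]\Big)^{-1/2}.
\end{equation}
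Taking $|\lambda|=(\delta s)^{1/p}$, we obtain $\E[(\lambda\tilde Y)^2\wedge1]\le C|\lambda|^p$. If $p>2$, then $Y$ is constant, and it is zero because $\E\sum_iT_i^{1/p}\ne1$. If $p\le2$, the symmetrization inequality gives $\E[(\lambda Y)^2\wedge1]\le C|\lambda|^p$. With $e(x)=\E[Y;|Y|\le x]$, it follows that
\[
\p(|Y|>x)\le Cx^{-p},\qquad|1-f(\lambda)+\ii\lambda\,e(1/|\lambda|)|\le C|\lambda|^p .
\]
So we need $|e(x)|\le Cx^{1-p}$ for $x\ge1$. For $p<1$ this follows from the tail bound. For $p>1$ it follows from the tail bound and $\E Y=0$, which holds because $\E\sum_iT_i^{1/p}\neq1$.

Let $p=1$. The sums $\sum_{\cL_s}T_v(Y_v-e(1/T_v))$ are tight in $s$. Indeed, the centred terms truncated at $|T_vY_v|\le1$ have total variance at most $C\E\Omega_s$, while $\E\sum_{\cL_s}|T_vY_v|^{1/2}\I{|T_vY_v|>1}\le C\E\Omega_s$. Next, $|e(y)-e(x)|\le Cy/x$ for $y\ge x$, so $\E\sum_{\cL_s}T_v|e(1/T_v)-e(1/s)|\le Cs\,\E\#\cL_s\le C$. Thus $\Omega_se(1/s)$ is tight. Since $\p(\Omega_s\ge\delta^2)\ge\delta$, the function $e$ is bounded, as required.

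Now let $g_n(\lambda)=\E\sum_{v\in\Theta_n}(1-f(T_v^{1/p}\lambda))$, a compound Poisson exponent. If $|1-z_i|\le1$ for all $i$, then $|1-\prod(1-z_i)-\sum z_i|\le\sum_{i<j}|z_iz_j|$. The equation for $Y$ therefore gives $|g_0-g_1|\le C|\lambda|^{2p}$, and then $|g_n-g_{n+1}|\le C|\lambda|^{2p}(\E\sum_iT_i^2)^n$. So $g_n$ converges locally uniformly to a L\'evy exponent $\psi$ with
\[
|1-f-\psi|\le C|\lambda|^{2p},\qquad|\psi|\le C|\lambda|^p,\qquad\psi(\lambda)=\E\sum_i\psi(T_i^{1/p}\lambda).
\]
The functions $x\mapsto e^x\psi(\pm e^{-x/p})$ are bounded, continuous and harmonic for $(\sigma_n)$. By the Choquet--Deny theorem, each point in the support of the step law is a period. This is the scaling relation. Finally $|e^{-\psi}-1+\psi|\le|\psi|^2$.
\end{proof}

\begin{lem}\label{lem:tail}
If a finite variable $H\ge0$ stochastically dominates $\max_iR_i^\beta H_i$, where the $H_i$ are independent copies independent of $R$, then $\p(H>x)\le Cx^{-1/\beta}$.
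\end{lem}

\begin{proof}
Take $T=R$, and choose $M$ with $\p(H\le M)\ge1-\delta/2$. By iteration, $H$ dominates $\max_{v\in\cL_s}V_v^\beta H_v$. Lemma~\ref{lem:line} gives $1-\delta/2\le1-\delta+\delta\,\p(H\le M(\delta s)^{-\beta})^{\delta/s}$. Hence $\p(H>M(\delta s)^{-\beta})\le s/\delta$.
\end{proof}

For independent copies $H_v$ of a variable $H\ge0$, independent of the environment, define
\[
M_n=\max_{v\in\Theta_n}V_v^\beta H_v,\qquad a_n(x)=\p(M_n>x),\qquad b_n(x)=\E\#\{v\in\Theta_n:V_v^\beta H_v>x\}.
\]
Lemma~\ref{lem:light} in the appendix shows that $H$ is $\beta$-light if and only if $b_n(x)\to0$ for all $x>0$.

\begin{lem}\label{lem:count}
Suppose that $(M_n)$ is tight, and let $q\in(1/2,1)$. For all $n\ge0$ and $x>0$,
\[
a_n(x)\le Cx^{-q/\beta},\qquad a_n(x)\le b_n(x)\le a_n(x)+Cx^{-2q/\beta}.
\]
In particular $\E H^p<\infty$ for all $p<1/\beta$.
\end{lem}

\begin{proof}
Choose $\eta>0$ with $\bar\sigma-\eta\ge q(\bar\sigma+\eta)$. By \eqref{eq:m21} and the law of large numbers, the total weight of the cells $u\in\Theta_j$ with $|\log V_u+\bar\sigma j|\le\eta j$ tends to $1$ in mean. So for large $j$, with probability at least $1/2$, there are at least $e^{(\bar\sigma-\eta)j}/2$ such cells. Choose $M$ with $\sup_na_n(M)\le1/4$. Decomposing $M_{n+j}$ at level $j$ gives
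\[
\tfrac34\le\tfrac12+\tfrac12\exp\big(-\tfrac12e^{(\bar\sigma-\eta)j}a_n(Me^{\beta(\bar\sigma+\eta)j})\big).
\]
The first bound follows by monotonicity.

Let $N$ be the number of $v\in\Theta_n$ with $V_v^\beta H_v>x$. Then $N-\I{N\ge1}$ is at most the number of pairs of siblings $ui,uj$ that are both prefixes of such cells. Given the weights down to these siblings, the two events are independent, each with probability at most $Cx^{-q/\beta}V_u^q$. So $b_n(x)-a_n(x)\le Cx^{-2q/\beta}\sum_j\omega(2q)^j$.
\end{proof}

\subsection{Marks and sums along paths}

We follow glue points down the expansion, as in \cite[Section 2.2]{AG} and \cite[Section 5]{BS}. For $i$ inner, regard $\xi_i^w$ as the position of a \emph{glue mark} born in the cell $wi$. When test points $U_1,\dots,U_d$ are present, regard them as marks born in $\emptyset$. A mark at position $x$ in $w$ moves to the cell $wj$ for which $x\in\Lambda_j^w$, where its position is $\ell_j^w(x)$. Let $\cG_n$ be generated by $(R^w,S^w)_{|w|<n}$ and by the cells that the marks occupy at level $n$.

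\begin{lem}\label{lem:marks}
\begin{compactenum}[i)]
\item Given $\cG_n$, the positions of the marks at level $n$ are independent and uniform. They are independent of the environment at levels $n$ and beyond.
\item For $v\in P_n(U_a)$, the number $\ell_v(U_a)$ is the position of a mark in $v$. The set $P_n(U_a)$ and the names of these marks are $\cG_n$-measurable.
\item For $a\ne b$, these marks differ in at most one cell of $P_n(U_a)\cap P_n(U_b)$.
\item The order of two marks sharing a cell of level $k\le n$ is determined by $\cG_n$ and by the positions in at most one cell of level $n$. That cell is $\cG_n$-measurable.
\end{compactenum}
\end{lem}

\begin{proof}
Each part is an induction on the level.

i) Given $(R^w,S^w,\xi^w)$, a uniform mark moves to $wj$ with probability $S^w_j$, and its new position is then uniform. Neither law depends on $\xi^w$, so the newborn marks also remain independent and uniform.

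ii) If $x$ is interior to $\Lambda_j$, then $\ell_i(x)=\xi_i$ for the strict ancestors $i$ of $j$, and $\ell_i(x)\in\{0,1\}$ for all other $i\ne j$.

iii) Equal marks in $w$ give equal marks in the children of $w$. Two different marks that move to $wj$ and $wj'$ can give different marks in a common cell $wi$ only if $i\in\{j,j'\}$ and $j,j'\in\Gamma_i$.

iv) Let the two marks move to $wj$ and $wj'$. If $j=j'$, their order is unchanged. If $j$ is a strict ancestor of $j'$, it is the order of the first mark and $\xi^w_j$ in $wj$, and symmetrically. In the remaining case it is given by the planar order of $\Gamma$.
\end{proof}

The pieces of level $n$ are arranged along a $\cG_n$-measurable tree $\Gamma^n$ on $\Theta_n$, rooted at $1\cdots1$. If $j$ is a child of $i$ in $\Gamma$, the parent of $wj1\cdots1$ in $\Gamma^n$ is the cell containing the mark $\xi_i^w$. Write $w\prec v$ if $w$ is a strict ancestor of $v$ in $\Gamma^n$. For $t$ interior to $\Lambda_v$ we have $P_n(t)=\{v\}\cup\{w:w\prec v\}$. Hence, almost surely,
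\begin{equation}\label{eq:heights}
\max_{v\in\Theta_n}\Big|\sum_{w\prec v}V_w^\alpha-d(\rho,\rho_v)\Big|\le\|Z_n-Z\|+\delta_n\to0 .
\end{equation}

Let $(H,Y)$ be a pair with $|Y|\le H$. Given $\cG_n$, suppose that the cells $w\in\Theta_n$ carry independent families $(H_w,(Y_{w,e})_e)$, indexed by the glue marks $e$ in $w$, with each $(H_w,Y_{w,e})$ distributed as $(H,Y)$. For $w\prec v$, let $Y_{w,v}$ be the variable of the mark through which the path to $v$ leaves $w$. For $\eps>0$ put
\[
D_v=\sum_{w\prec v}V_w^\beta\,Y_{w,v}\I{V_w^\beta H_w\le\eps}.
\]

\begin{lem}\label{lem:path}
Let $\beta>\alpha/2$. Suppose that $\E H^p<\infty$ for all $p<1/\beta$, and that $\E Y=0$ if $\beta<\alpha$. Let $c=\E Y$ if $\beta=\alpha$, and $c=0$ otherwise. There is $C$, independent of $\eps$, such that $\max_{v\in\Theta_n}|D_v-c\,d(\rho,\rho_v)|\le C\eps$ with probability tending to one.
\end{lem}

\begin{proof}
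Let $D$ be a sum of independent terms bounded by $\eps$ whose second moments add up to at most $s^2$. Bennett's inequality gives
\begin{equation}\label{eq:bennett}
\p(|D-\E D|\ge2l\eps)\le2(s^2/\eps^2)^l\qquad(l\ge1).
\end{equation}
Choose $p\in(\alpha/\beta,1/\beta)$ with $p\le2$, and with $p\le1$ if $\beta>\alpha$. Given $\cG_n$, the bound applies to $D_v$ with $s^2=\eps^{2-p}\E H^p\sum_{w\prec v}V_w^{\beta p}$. By \eqref{eq:small}, $s^2$ decays at an exponential rate that depends on neither $\eps$ nor $v$. A fixed large $l$ therefore allows a union bound over the $K^n$ cells. In each of the three cases, the term of $w$ has conditional mean within $\eps^{1-p}V_w^{\beta p}\E H^p$ of $cV_w^\alpha$. We conclude by \eqref{eq:small} and \eqref{eq:heights}.
\end{proof}

\subsection{Solutions of the functional equation: Proof of Theorem~\ref{thm:proc}}

We first check that $X^{\psi,\chi}$ is a solution. Build independent copies $A_i\circ F^i+B_i$ on the shifted environments, and condition on the whole environment. The process $\sum_iR_i^\beta A_i\circ F^i\circ\ell_i$ has independent increments. Since $\psi(R_i^\beta\lambda)=R_i\psi(\lambda)$ and $F=\sum_iR_iF^i\circ\ell_i$, it has the law of $A\circ F$. Next, split the integral in \eqref{eq:B} over the pieces $\cT_i$. Up to a point, $\llbracket\rho,\pi(t)\rrbracket$ meets $\cT_i$ in the copy of $\llbracket\rho^i,\pi^i(\ell_i(t))\rrbracket$, with lengths multiplied by $R_i^\alpha$. As $R_i^\alpha\chi(\lambda)=\chi(R_i^\beta\lambda)$, the process $\sum_iR_i^\beta B_i\circ\ell_i$ has the law of $B$. So $X^{\psi,\chi}$ solves \eqref{fix:X}.

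\begin{prop}\label{prop:comp}
Let $\psi\in\fS_1$ and $\chi\in\fS_\alpha$. Let $X$ be a process such that, for some $q>\alpha/\beta$,
\begin{equation}\label{eq:marg}
\E e^{\ii\lambda X(1)}=e^{-\psi(\lambda)},\qquad|\E e^{\ii\lambda X(U)}-e^{-\chi(\lambda)}|\le C|\lambda|^q .
\end{equation}
Then $(X^{(n)}(1),(U_a,X^{(n)}(U_a))_{a\le d})$ converges in law, for every $d$, to the corresponding vector of $X^{\psi,\chi}$.
\end{prop}

\begin{proof}
The characteristic function of $X^{\psi,\chi}(U)$ is $\E e^{-F(U)\psi-Z(U)\chi}$. Since $\E Z(U)=1$ and $\E Z(U)^2<\infty$, the solution $X^{\psi,\chi}$ satisfies \eqref{eq:marg} with $q=\min(1,2\alpha)/\beta$. Put $U_0=1$, and fix reals $\lambda_0,\dots,\lambda_d$ and a continuous function $g$. It suffices to show that
\[
I_n=\E\big[g(U_1,\dots,U_d)\,e^{\ii\sum_a\lambda_aX^{(n)}(U_a)}\big]
\]
is the same, up to $o(1)$, for all processes satisfying \eqref{eq:marg}.

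\emph{Step 1: removing $\Delta_n$.} Let $P_n=\bigcup_aP_n(U_a)$. In $\Delta_n$, replace $X_v(1)$ by a fresh copy for each $v\in P_n$. Condition on the environment and the $U_a$. The change in $\Delta_n(U_a)$ is a difference of two variables distributed as $A(t)$, where $t\le\sum_{v\in P_n}V_v\to0$. After the replacement, the vector $(\Delta_n(U_a))_a$ is independent of $(\Sigma_n(U_a))_a$. It has the law of $(A(F_n(U_a)))_a$, because the sets $\{v:\ell_v(t)=1\}$ increase with $t$. Therefore
\[
I_n=\E\big[\Upsilon\,e^{\ii\sum_a\lambda_a\Sigma_n(U_a)}\big]+o(1),
\]
where $\Upsilon$ is a bounded continuous function of $(U_a,F(U_a))_a$ that depends only on $g$, $\psi$ and the $\lambda_a$.

\emph{Step 2: discretizing $\Upsilon$.} Define $\Upsilon_k$ by replacing $F(U_a)$ with $F_k(U_a)$, and $U_a$ with $\sum_{v\in\Theta_k}L_v\I{\ell_v(U_a)=1}$. The second error is at most $\sum_{v\in P_k(U_a)}L_v$, whose mean is at most $(\E\sum_iS_i\I{J\in\Gamma_i})^k\to0$. So $\Upsilon_k\to\Upsilon$ in $L^1$. The variable $\Upsilon_k$ is a function of $\cG_k$ and of the orders of the marks in cells of level at most $k$.

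\emph{Step 3: decoupling.} Fix $k$. By Lemma~\ref{lem:marks} iii) and iv), there is a $\cG_n$-measurable set $\mathcal E_n\subset\Theta_n$, of size bounded in terms of $K$, $k$ and $d$, with two properties. First, $\Upsilon_k$ is determined by $\cG_n$ and the positions in the cells of $\mathcal E_n$. Second, each $v\in P_n\setminus\mathcal E_n$ contributes $\lambda_vV_v^\beta X_v(x_v)$ to $\sum_a\lambda_a\Sigma_n(U_a)$, where $x_v$ is the position of a single mark and $\lambda_v=\sum_a\lambda_a\I{v\in P_n(U_a)}$.

The contribution of $\mathcal E_n$ tends to zero in probability. Indeed it has boundedly many terms, each of which, given $\cG_n$, is a copy of $X(U)$ times a vanishing factor. Now condition on $\cG_n$ and on the positions in $\mathcal E_n$. By Lemma~\ref{lem:marks} i), the remaining $X_v(x_v)$ are independent copies of $X(U)$. By \eqref{eq:marg}, the product of their characteristic functions at $\lambda_vV_v^\beta$ differs from $\prod e^{-V_v^\alpha\chi(\lambda_v)}$ by at most $C\sum_{v\in P_n}V_v^{\beta q}$. This tends to zero by \eqref{eq:small}. Hence
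\[
\limsup_{n\to\infty}\Big|I_n-\E\Big[\Upsilon\prod_{v\in P_n}e^{-V_v^\alpha\chi(\lambda_v)}\Big]\Big|\le2\,\E|\Upsilon-\Upsilon_k| .
\]
The expectation on the left does not involve $X$. Let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proc}]
i) Let $X$ be a solution. Then $X(1)\eqd\sum_iR_i^\beta X_i(1)$, and Lemma~\ref{lem:smooth} with $T=R$ and $p=1/\beta$ provides $\psi\in\fS_1$. Iterating $n$ times and using $\sum_{v\in\Theta_n}V_v=1$, we get
\[
|\E e^{\ii\lambda X(1)}-e^{-\psi(\lambda)}|\le C|\lambda|^{2/\beta}\omega(2)^n\to0 .
\]
This is the first half of \eqref{eq:marg}.

Let $f$ be the characteristic function of $X(U)$. Take now $T_i=R_i^\alpha\I{J\in\Gamma_i}$ and $p=\alpha/\beta$, and set $\mathcal Sf(\lambda)=\E\prod_if(T_i^{1/p}\lambda)$. By Lemma~\ref{lem:marks}, $\mathcal Sf$ is the characteristic function of $\Sigma_1(U)$. Given the environment and $U$, the variable $\Delta_1(U)$ is independent of $\Sigma_1(U)$ and has characteristic function $e^{-F_1(U)\psi}$. Hence $|f-\mathcal Sf|\le|\psi|\le C|\lambda|^{1/\beta}$, and so
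\[
|\mathcal S^nf-\mathcal S^{n+1}f|\le C|\lambda|^{1/\beta}\Big(\E\sum_iT_i^{1/\alpha}\Big)^n .
\]
Thus $\mathcal S^nf$ converges locally uniformly to a characteristic function $f_\infty=\mathcal Sf_\infty$, with $|f-f_\infty|\le C|\lambda|^{1/\beta}$. Apply Lemma~\ref{lem:smooth} to $f_\infty$ and call the resulting exponent $\chi$. It belongs to $\fS_\alpha$, because $\p(J\in\Gamma_i\mid R,S)>0$ for every $i$. So \eqref{eq:marg} holds with $q=\min(1,2\alpha)/\beta$. Since $X^{(n)}\eqd X$, Proposition~\ref{prop:comp} gives $X\eqd X^{\psi,\chi}$. Moreover \eqref{eq:marg} determines $\psi$, and $\chi(\lambda)$ is the limit of $r^{-\alpha}(1-f(r^\beta\lambda))$ as $r\to0$ in $\mathbb G$.

ii) If $\chi$ has no jump part, the scaling relation shows that $B$ is a multiple of $Z$ when $\beta=\alpha$, a multiple of $G$ when $\beta=\alpha/2$, and zero otherwise. The solution is then c\`adl\`ag.

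Conversely, suppose that the solution is essentially bounded. As $A\circ F$ is bounded, the essential oscillation $H$ of $B$ is finite. The process $B$ solves \eqref{fix:X} and $B(1)=0$, so on $\Lambda_i$ the right-hand side of \eqref{fix:X} is a constant plus $R_i^\beta B_i\circ\ell_i$. Lemma~\ref{lem:tail} therefore applies to $H$, and gives $\E|B(U_1)-B(U_2)|^{\alpha/\beta}<\infty$. On the other hand, given $Z,U_1,U_2$, this increment is the difference of two independent L\'evy processes with exponent $\chi$, taken at times that add up to $d(\pi(U_1),\pi(U_2))>0$. If the L\'evy measure of $\chi$ were non-zero, its tail would be of order $x^{-\alpha/\beta}$ by scaling. The moment would then be infinite \cite[Theorem 25.3]{Sa}.

iii) The function $F$ is a continuous non-decreasing surjection of $[0,1]$. So $A\circ F$ is continuous exactly when $A$ is. The exponents in $\fS_1$ without jumps are the drifts if $\beta=1$, the centred Gaussian ones if $\beta=1/2$, and zero otherwise.
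\end{proof}

\subsection{Attractiveness for processes: Proof of Theorem~\ref{thm:attrX}}

Put $H_v=\|X_v\|$ and $Y=X(U)$, and let $Y_{w,e}$ be the value of $X_w$ at the position of the mark $e$. In Steps 1--4 we assume (a). Then $M_n\to0$ in probability and Lemma~\ref{lem:count} applies. Write $\zeta_v=V_v^\beta H_v$. Use that lemma with $q$ near $1$ for $x\ge1$, and with $q$ near $1/2$ for $x\le1$. By dominated convergence, for $0<p<1/\beta<p'$,
\begin{equation}\label{eq:trunc}
\E\sum_{v\in\Theta_n}\zeta_v^{p}\I{\zeta_v>1}\to0,\qquad\E\sum_{v\in\Theta_n}\zeta_v^{p'}\I{\zeta_v\le1}\to0 .
\end{equation}
As $X^{(n)}$ is continuous, we may ignore the endpoints of the $\Lambda_v$ in uniform bounds.

\medskip\noindent\emph{Step 1: $\Delta_n$ under (b).} Given the environment, $\Delta_n$ is a process of partial sums of independent variables. It vanishes if $\beta<1/2$. If $\beta=1/2$, Lindeberg's condition holds, and Prokhorov's invariance principle gives convergence to $c_2W\circ F$, conditionally on the environment. If $\beta>1$, then $\|\Delta_n\|\le\sum_v\zeta_v\to0$ in probability, by \eqref{eq:trunc}.

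Let $1/2<\beta\le1$ and $m(r)=\E[X(1);r^\beta\|X\|\le1]$. By Kolmogorov's inequality and \eqref{eq:trunc} with $p'=2$, $\|\Delta_n-\bar\Delta_n\|\to0$ in probability, where
\[
\bar\Delta_n(t)=\sum_{v\in\Theta_n}V_v^\beta m(V_v)\I{\ell_v(t)=1}.
\]
If $\beta<1$, then $\E X(1)=0$, and \eqref{eq:trunc} with $p=1$ shows that $\E\|\bar\Delta_n\|\to0$.

\medskip\noindent\emph{Step 2: the case $\beta=1$.} Let $m_n(r)=\E\sum_{v\in\Theta_n}V_vm(rV_v)$, so that (d) concerns $m_n(1)$. Fix $q\in(\alpha\vee\frac12,1)$. By \eqref{eq:trunc}, $|m_n(r)-m_n(1)|\le\eps_nr^{q-1}$ for $r\le1$, where $\eps_n\to0$. Let $N_n(w)$ be the sum of $V_vm(V_v)$ over the $v\in\Theta_n$ with prefix $w$. It is the last term of the martingale
\[
\sum_{u\in\Theta_j\text{ with prefix }w}V_u\,m_{n-j}(V_u),\qquad|w|\le j\le n .
\]
Since $\sum_iV_{ui}=V_u$, the constant $m_{n-j-1}(1)$ cancels in each increment. So the increment is a sum over $u$ of conditionally independent centred terms bounded by $C\eps_{n-j-1}V_u^q$. Summing the variances gives
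\begin{equation}\label{eq:N}
N_n(w)-V_w\,m_{n-|w|}(1)\to0\quad\text{in }L^2 .
\end{equation}
In particular $X^{(n)}(1)-m_n(1)\to0$ in probability.

Assume (d). By Jensen's inequality, $\E(\sum_{u\in\Theta_j}V_u^{2q})^l\le\omega(1+l(2q-1))^j$. Hoeffding's inequality for the increments then yields $\E[N_n(w)^{2l}\mid V_w]\le C_lV_w^{2lq}$ for every integer $l\ge1$. Group the cells in $\bar\Delta_n(t)$ by their shortest prefix $w$ with $\ell_w(t)=1$. By \eqref{eq:N}, the groups with $|w|\le k$ add up to $c_1F_k(t)+o(1)$, uniformly in $t$. Every other $w$ has $w^-\in P_j(t)$ for some $j\in[k,n)$, so these groups contribute at most
\[
K\sum_{j=k}^{n-1}\|Z_j\|\max_{w\in\Theta_{j+1}}V_w^{-\alpha}|N_n(w)| .
\]
The $2l$-th moment of the maximum is at most $C_l\,\omega(2l(q-\alpha))^{j+1}$, which decays geometrically if $l$ is large. Letting $n$ and then $k$ tend to infinity gives $\|\Delta_n-c_1F\|\to0$ in probability.

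\medskip\noindent\emph{Step 3: $\Sigma_n$ under (c), for $\beta>\alpha/2$.} On $\{M_n\le\eps\}$ we have $|\Sigma_n-D_v|\le\eps$ inside $\Lambda_v$. By Lemma~\ref{lem:path}, $\Sigma_n$ converges uniformly in probability, to $c_3Z$ if $\beta=\alpha$ and to zero otherwise. With Steps 1 and 2, this proves sufficiency for $\beta>\alpha/2$. For $\beta<\alpha/2$ there is nothing to prove.

\medskip\noindent\emph{Step 4: the case $\beta=\alpha/2$.} Under (b) and (c) we have $X(1)=0$ and $\E Y=0$. Also $\E H^p<\infty$ for some $p\in(2,3]$. So \eqref{eq:marg} holds with $\psi=0$ and $\chi(\lambda)=c_4^2\lambda^2/2$, and Proposition~\ref{prop:comp} identifies the limit. For tightness, it is enough to show that the largest oscillation of $X^{(n)}$ on a set $\Lambda_u$, $u\in\Theta_k$, tends to zero in probability as $n\to\infty$ and then $k\to\infty$.

By \eqref{eq:small}, for small $\gamma>0$ the $\cG_n$-measurable event $E_n=\{\max_{w\in\Theta_n}V_w^\beta\le e^{-2\gamma n}\}$ holds eventually. Define
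\[
D_v'=\sum_{w\prec v}V_w^\beta\big(Y_{w,v}\I{H_w\le e^{\gamma n}}-\E[Y;H\le e^{\gamma n}]\big).
\]
On $E_n$ and for large $n$, the difference $D_v-\E[D_v\mid\cG_n]-D'_v$ is the centred sum of the terms with $e^{\gamma n}<H_w\le\eps V_w^{-\beta}$. Their second moments add up to at most $\|Z_n\|\,\E[H^2;H>e^{\gamma n}]$, which is exponentially small. Also $|\E[D_v\mid\cG_n]|\le\eps^{1-p}\E H^p\sum_{w\prec v}V_w^{\beta p}\to0$. By \eqref{eq:bennett}, $\max_v|D_v-D'_v|\le C\eps$ with probability tending to one, with $C$ independent of $\eps$.

It remains to control $D'$. For $|u|\le n$ let $\hat u=u1\cdots1\in\Theta_n$. Given $\cG_n$ and on $E_n$, the increment $D'_{\widehat{ui}}-D'_{\hat u}$ is a sum of independent centred terms bounded by $2e^{-\gamma n}$. By Lemma~\ref{lem:marks} i) and $\E Z(U)=1$, its variance is at most $\E Y^2\cdot\E[d(\rho_u,\rho_{ui})\mid\cG_n]$. Moreover $d(\rho_u,\rho_{ui})\le V_u^\alpha\|Z^u\|$. Rosenthal's inequality gives, for $j<n$,
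\[
\E\Big[\mathbf 1_{E_n}\max_{u\in\Theta_j,\,i\in[K]}|D'_{\widehat{ui}}-D'_{\hat u}|^{2l}\Big]\le C_l\big(\omega(\alpha l)^j+K^je^{-2l\gamma n}\big).
\]
For large $l$ this decays geometrically in $j$, uniformly in $n>j$. Summing the maxima over $j\ge k$ bounds $|D'_v-D'_{\hat u}|$ for all $u\in\Theta_k$ and all $v\in\Theta_n$ with prefix $u$. This proves tightness.

\medskip\noindent\emph{Step 5: necessity.} Suppose that $X^{(n)}$ converges in law. The limit is a continuous solution, so its norm has all moments by Theorem~\ref{thm:proc}. Given the environment, $X^{(n)}$ is a sum of independent elements of $C[0,1]$ with norms $\zeta_v$. Let $x_0$ be a median of $\|X\|$. Symmetrization and L\'evy's inequality for the largest summand \cite[Proposition 2.3]{LT} give $a_n(x+x_0)\le8\,\p(\|X^{(n)}\|>x/2)$. So $(M_n)$ is tight, and Lemma~\ref{lem:count} gives $\limsup_nb_n(x)\le Cx^{-2q/\beta}$ for all $x>0$. From $b_{n+k}(x)=\E\sum_{w\in\Theta_k}b_n(xV_w^{-\beta})$ and the reverse Fatou lemma,
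\[
\limsup_nb_n(x)\le Cx^{-2q/\beta}\omega(2q)^k\qquad\text{for every }k .
\]
This proves (a), and then (d) follows from \eqref{eq:N}.

For (b) and (c), consider tight sums $\sum_vw_vY_v$ with i.i.d.\ $Y_v$ and independent non-negative weights whose maximum tends to zero. If $\sum w_v\to\infty$ and $Y_v$ is integrable, the weak law of large numbers forces $\E Y_v=0$. If $\sum w_v^2\to\infty$ and $Y_v$ is square integrable, the central limit theorem then forces $Y_v=0$. Apply this to $X^{(n)}(1)$. Lemma~\ref{lem:count} supplies the moments, and $\sum_{v\in\Theta_n}V_v^\gamma\to\infty$ for $\gamma<1$. We obtain (b). If $\beta<\alpha$, Step 1 now shows that $\Delta_n(U)$ is tight, and hence so is $\Sigma_n(U)$. Since $Z_n(U)\to Z(U)>0$, we have $\sum_{v\in P_n(U)}V_v^\gamma\to\infty$ for $\gamma<\alpha$. The same argument gives (c).\qed

\subsection{Compact spaces: Proofs of Theorems~\ref{thm:space} and~\ref{thm:attrT}}

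Take independent spaces $\fX_v$, $v\in\Theta_n$, of law $\nu$, independent of the environment. Scale their distances by $V_v^\beta$ and their masses by $L_v$. For each glue mark in $v$, sample an independent point of $\fX_v$, and glue along $\Gamma^n$ at these points. Given the weights, the marks choose their cells independently and in proportion to mass. So the resulting space $\fX^{(n)}$ has law $\phi^n(\nu)$. Let $H_v=\|\fX_v\|$, and let $Y_{v,e}$ be the unscaled height of the point sampled for the mark $e$. Note that $b_n(x)=Q^n\nu^\circ(\|\cdot\|>x)$ and $M_n\le\operatorname{diam}\fX^{(n)}$.

Let $\Xi_n^w$ be the sum of the measures $\theta_{V_v}\nu^\circ$ over the $v\in\Theta_n$ with prefix $w$. Suppose that $(M_n)$ is tight, and let $f$ be bounded, measurable and zero on some $\{\|x\|\le\eps\}$. By Lemma~\ref{lem:count}, $|\theta_rQ^j\nu^\circ(f)|\le Cr^q$ for all $j$ and all $r\le1$. Reveal the weights level by level. Each increment of the Doob martingale of $\Xi_n^w(f)$ is then a sum of conditionally independent centred terms bounded by $CV_u^q$. So for $|w|\le k\le n$,
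\begin{equation}\label{eq:var}
\E\Big[\Big(\Xi_n^w(f)-\sum_{u\in\Theta_k\text{ with prefix }w}\theta_{V_u}Q^{n-k}\nu^\circ(f)\Big)^2\Big]\le C\,\omega(2q)^k .
\end{equation}

\begin{prop}\label{prop:sub}
Suppose that $(M_n)$ is tight and that Theorem~\ref{thm:attrT} (b) holds, and define $c$ as in that theorem. Suppose that along a subsequence $Q^{n-k}\nu^\circ\to\Pi_k$ for every $k\ge0$, and that $\sup_k\Pi_k(\|\cdot\|>x)=O(x^{-1/\beta})$ as $x\to\infty$. Then $\theta_{V_u}\Pi_{|u|}=V_u\Pi_0$ a.s.\ for all $u$, and $\phi^n(\nu)\to\nu_{c,\Pi_0}$ along the subsequence.
\end{prop}

\begin{proof}
\emph{Step 1: the intensity.} Fix a test function $f$. The function $h(k,s)=e^s\theta_{e^{-s}}\Pi_k(f)$ is bounded on $k,s\ge0$. Since $Q\Pi_{k+1}=\Pi_k$, the sequence $h(k,\sigma_k)$ is a bounded martingale. By the Hewitt--Savage law its limit is constant, so $h(k,\sigma_k)=h(0,0)$ almost surely. By \eqref{eq:m21}, and taking $f$ in a countable convergence determining class, this is the first claim. With \eqref{eq:var}, it gives $\Xi_n^w(f)\to V_w\Pi_0(f)$ in probability. It suffices to prove the second claim along a further subsequence of any subsequence. We may therefore assume that $\Xi_n^w\to V_w\Pi_0$ almost surely for all $w$.

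\emph{Step 2: the large pieces.} Fix $\eps>0$ with $\Pi_0(\|x\|=\eps)=0$, and let $\Pi^\eps$ be the restriction of $\Pi_0$ to $\{\|x\|>\eps\}$. Call $v\in\Theta_n$ \emph{large} if $V_v^\beta H_v>\eps$. Condition on the environment. The points $(\rho_v,V_v^\beta\fX_v)\in\cT\times\mathbb D$, with $v$ large, come from independent trials with uniformly small success probabilities. Their intensity is the restriction of $\sum_v\delta_{\rho_v}\otimes\theta_{V_v}\nu^\circ$ to heights above $\eps$. Group the cells by their prefix $w\in\Theta_k$. Since $\delta_k\to0$ and $dF(\Lambda_w)=V_w$, Step 1 shows that this intensity converges weakly to $\bar\mu\otimes\Pi^\eps$. So the points converge in law to a Poisson process with that finite intensity.

Call $y\in\cT$ a \emph{tip} if no point lies strictly above it. By Lemma~\ref{lem:typical} below, the limit points lie at distinct tips. If $y_n$ tends to a tip $y$, the subtree above $y_n$ shrinks to $y$, by compactness. Since $\mu$ has no atoms, the following holds with probability tending to one: the subtrees of $\cT$ above the points $\rho_v$, $v$ large, are disjoint, have diameters at most $\eps$, and have total $\mu$-mass at most $\eps$. In particular, no large cell is an ancestor of another in $\Gamma^n$.

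\emph{Step 3: the remaining pieces.} With probability tending to one, $\max_v|D_v-c\,d(\rho,\rho_v)|\le C\eps$. This is Lemma~\ref{lem:path} if $\beta\ge\alpha$, and it is trivial otherwise. Work on this event and that of Step 2.

Form $\fX'$ from $\fX^{(n)}$ by moving the glue points and the mass of every large piece to its root. Both spaces contain the subspace obtained by deleting the strict descendants of the large cells. If $v$ is large and $v\prec v'$, then $D_{v'}-D_v\le C\eps$. So both spaces lie within $C\eps$ of that subspace. Their measures agree outside a set of mass at most $\eps$. Hence their GHP distance is at most $C\eps$.

Form $\fX''$ by attaching each large piece $V_v^\beta\fX_v$, without mass, to the point $\rho_v$ of $c\cT$. We define a correspondence between $\fX'$ and $\fX''$. On the large pieces it is the identity. In addition, it relates all of $\cT_v$ to all of the piece $v$ if $v$ is not large, and to the root of that piece if $v$ is large. Let $w$ be the last common ancestor of $v$ and $v'$ in $\Gamma^n$. In $\fX'$, points related to $\cT_v$ and $\cT_{v'}$ are at distance $D_v+D_{v'}-2D_w$, up to $2\eps$. The same formula holds in $\cT$ with $d(\rho,\rho_\cdot)$ in place of $D$, up to $2\delta_n$. So the distortion is at most $C\eps$ for large $n$. The correspondence relates the roots. It supports a coupling of the measures, because the cell $v$ has mass $L_v$ on both sides. Thus $\fX^{(n)}$ is within $C\eps$ of $\fX''$.

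By Step 2, the law of $\fX''$ tends to $\nu_{c,\Pi^\eps}$. A space with this law is obtained from one of law $\nu_{c,\Pi_0}$ by removing decorations of height at most $\eps$. Let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:attrT}]
Assume (a) and (b). Then $(M_n)$ is tight, since $a_n\le b_n$, and $Q\Pi=\Pi$. By Jensen's inequality, a variable with distribution function $\exp(-\Pi(\|\cdot\|>x))$ satisfies the hypothesis of Lemma~\ref{lem:tail}. So $\Pi(\|\cdot\|>x)=O(x^{-1/\beta})$, and Proposition~\ref{prop:sub} applies with $\Pi_k=\Pi$. It gives the convergence, and also $\theta_{R_i}\Pi=R_i\Pi$ almost surely. As $\{r:\theta_r\Pi=r\Pi\}$ is a closed group, $\Pi\in\fM_\beta$.

Conversely, let $\phi^n(\nu)\to\nu_\infty$. Then $(M_n)$ is tight. The height of a sampled point of $\fX^{(n)}$ is distributed as $\sum_{v\in P_n(U)}V_v^\beta Y_v$, with independent copies $Y_v$ of $Y$. So (b) follows as in Step 5 of the proof of Theorem~\ref{thm:attrX}.

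We claim that $(Q^n\nu^\circ)$ is relatively compact. Fix $\eps$ and let $N$ be the number of large cells. By \eqref{eq:var} with $k=0$, $\E N^2$ is bounded in $n$. Given $\eta>0$, choose a compact $\mathcal K\subset\mathbb K$ with $\p(\fX^{(n)}\notin\mathcal K)\le\eta$ for all $n$. By Gromov's criterion, the closed subsets of members of $\mathcal K$, with arbitrary roots, form a relatively compact family. The expected number of large pieces outside it is at most $(\eta\,\E N^2)^{1/2}$. The claim follows from Prokhorov's theorem.

So every subsequence has a further one along which $Q^{n-k}\nu^\circ\to\Pi_k$ for all $k$. Since $\nu_\infty$ solves \eqref{fix:tree}, Lemma~\ref{lem:tail} applies to its diameter. With Lemma~\ref{lem:count}, this gives, for $x\ge1$,
\[
\Pi_k(\|\cdot\|>x)\le\limsup_nb_n(x)\le\nu_\infty(\operatorname{diam}\ge x)+Cx^{-2q/\beta}\le Cx^{-1/\beta}.
\]
Proposition~\ref{prop:sub} shows that $\nu_\infty=\nu_{c,\Pi_0}$. By Lemma~\ref{lem:inj}, $\Pi_0$ does not depend on the subsequence, which proves (a). The last assertion of the theorem is the case $\Pi=0$, by Lemmas~\ref{lem:inj} and~\ref{lem:light}.
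\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
A solution is the limit of its own iterates, so it has the stated form by Theorem~\ref{thm:attrT}. Uniqueness is Lemma~\ref{lem:inj}. Conversely, let $(c,\Pi)$ be as in the statement, and glue $K$ copies of $\nu_{c,\Pi}$ built on the shifted environments. Decorations have no mass, so the glue points may be taken to be $\pi^i(\xi_i)$. The trees then assemble into $c\cT$, because $\beta=\alpha$ or $c=0$. After scaling, the decorations of the $i$-th piece have intensity $\bar\mu^i\otimes\theta_{R_i}\Pi=R_i\bar\mu^i\otimes\Pi$. These intensities add up to $\bar\mu\otimes\Pi$.
\end{proof}

\section{Proofs of the geometric properties}\label{sec:geo}

From Section~\ref{sec:proofs} we use here only Lemmas~\ref{lem:line} and~\ref{lem:marks}. The measure $\bar\mu$ and the Markov chain of exit points both come from \cite[Section 5]{BS}. We avoid negative moments by looking only at levels where the piece has no exit point.

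\begin{lem}\label{lem:typical}
Almost surely, $\bar\mu$-almost every $x$ is a tip, and the open balls $B_r(x)$ satisfy
\[
\liminf_{r\to0}\frac{\log\bar\mu(B_r(x))}{\log r}\ge\frac1\alpha .
\]
In particular $\bar\mu$ has no atoms.
\end{lem}

\begin{proof}
Sample $t$ from $dF$, put $x=\pi(t)$, and let $v_k\in\Theta_k$ be the cell with $t\in\Lambda_{v_k}$. Write $v_{k+1}=v_kJ_k$. The tuples $(R^{v_k},S^{v_k},\xi^{v_k},J_k)$ are i.i.d., with $J_k$ chosen according to $R^{v_k}$. The environments off this path are independent and have their original law. In particular $\log V_{v_k}\sim-\bar\sigma k$.

Let $N_k$ be the number of glue marks in $v_k$. By Lemma~\ref{lem:marks} i), this is a Markov chain with $N_0=0$ and
\[
N_{k+1}=\operatorname{Bin}(N_k,S^{v_k}_{J_k})+\I{J_k\text{ is inner}} .
\]
We have $\E[N_{k+1}\mid N_k]\le N_k\E S_{J_0}+1$ with $\E S_{J_0}<1$, and $0$ can be reached in one step from every state. By Foster's criterion, $0$ is positive recurrent. So the times $k$ with $N_k=N_{k+1}=0$ have a deterministic density $\varpi>0$. At such a time $J_k$ is a leaf of $\Gamma$, and hence $J_k\ne1$.

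Let $E_k=(R_1^{v_k})^\alpha Z^{v_k1}(\xi_1^{v_k})$ if $J_k\ne1$, and $E_k=1$ otherwise. These variables are i.i.d.\ and positive. Choose $\delta>0$ with $\p(E_0<\delta)<\varpi$. Call $k$ \emph{good} if $N_k=N_{k+1}=0$ and $E_k\ge\delta$. Comparing densities, we see that for each $\eta>0$ the window $[n,(1+\eta)n]$ contains a good time for all large $n$.

At a good time, $\cT_{v_k}$ meets the other pieces only at its root, and $d(\rho_{v_k},x)\ge\delta V_{v_k}^\alpha$. So every point above $x$ lies in $\cT_{v_k}$. These pieces shrink to $x$, which is therefore a tip. Moreover $\bar\mu(B_r(x))\le V_{v_k}$ for $r\le\delta V_{v_k}^\alpha$. The ratio of consecutive good times tends to one, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
By Lemma~\ref{lem:typical} and the mass distribution principle, the Hausdorff dimension is at least $1/\alpha$. For the upper bound we use the covering of \cite[Section 5.1]{BS}, together with Lemma~\ref{lem:line} for $T=R$. The pieces $\cT_v$, $v\in\cL_s$, cover $\cT$. For $\eta>0$,
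\[
\p(\#\cL_s>s^{-1-\eta})\le Cs^\eta,\qquad\p\Big(\max_{v\in\cL_s}\|Z^v\|>s^{-\eta}\Big)\le\frac Cs\,\p(\|Z\|>s^{-\eta})\le Cs .
\]
By the Borel--Cantelli lemma, for all small $s=2^{-n}$ the tree is covered by $s^{-1-\eta}$ closed balls of radius $s^{\alpha-\eta}$. Letting $\eta\to0$ bounds the upper Minkowski dimension by $1/\alpha$.

If $R=S$, then $F(t)=t$ and $\bar\mu=\mu$. In general, both measures are non-atomic and the pieces of a given level overlap in finitely many points. So the Hellinger affinity of $\mu$ and $\bar\mu$ is at most $\sum_{v\in\Theta_n}\sqrt{V_vL_v}$. This has mean $(\E\sum_i\sqrt{R_iS_i})^n$, which tends to zero if $\p(R\ne S)>0$.
\end{proof}

\section{Applications}\label{sec:app}

\noindent\textsc{The Brownian excursion and the Brownian snake.}
Let $\Gamma$ be a root with two children, and let $R=S$ be Dirichlet$(\frac12,\frac12,\frac12)$. Then $\alpha=1/2$, $F(t)=t$, and $Z$ is a multiple of the Brownian excursion $\mathbf e$ \cite{Al,BS}. Two of the four exponents coincide. At $\beta=1/2$, the bounded solutions are the processes $aW+b\,\mathbf e$, with $W$ an independent Brownian motion. At $\beta=1/4$, every solution is a multiple of the head of the Brownian snake. The iterates of a continuous $X$ converge to such a multiple if $X(1)=0$, $\E X(U)=0$ and $\p(\|X\|>x)=o(x^{-4})$. The same tail condition governs discrete snakes in the work of Janson and Marckert \cite{JM}, who also found hairy limits at the threshold. For the metric equation, a height tail $o(x^{-2})$ suffices for convergence to a multiple of the Brownian tree, where \cite{BS} required a third moment.

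\medskip\noindent\textsc{Recursive triangulations.}
Let $K=2$ and let $S$ be Dirichlet$(2,1)$. The self-similar model has $R=S$ and $\alpha=(\sqrt{17}-3)/2$. Its four exponents are distinct, so each has only one non-zero continuous solution up to a constant. In the homogeneous model, $R$ is uniform and independent of $S$, and $\alpha=1/3$. The hair construction of \cite{BS} does not cover this equation. Theorems~\ref{thm:space} and~\ref{thm:dim} show that it has decorated solutions, with heights of intensity proportional to $s^{-4}ds$, planted according to a measure singular to the mass.

\medskip\noindent\textsc{A lattice example.}
Let $K=2$ and $R=S=(\frac12,\frac12)$. Then $\alpha=\log_2(3/2)$ and $\mathbb G=2^{\mathbb Z}$, so semistable processes and log-periodic decorations occur. The weights have no density, and Theorem~\ref{thm:dim} gives the dimension $\log2/\log(3/2)$.

\appendix
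\section{Recovering the decorations}

\begin{lem}\label{lem:inj}
For $c\ge0$ and $\Pi\in\fM$, the law $\nu_{c,\Pi}$ determines $c$ and $\Pi$.
\end{lem}

\begin{proof}
The constant $c$ is the mean height of a sampled point. Collapsing the support of the measure to a point turns $\nu_{c,\Pi}$ into $\nu_{0,\Pi}$. This operation is Borel. Indeed, it is the pointwise limit of the continuous maps that replace the metric by $d(y,z)\wedge(g_k(y)+g_k(z))$, where $g_k(y)=-k^{-1}\log\int e^{-kd(y,\cdot)}d\mu$. So we may assume that $c=0$.

Call $x\in\mathbb D$ \emph{prime} if it is not the wedge, at the root, of two elements of $\mathbb D$. By Gromov's criterion, the wedges of two spaces of height at least $1/k$ form a closed set, so the primes form a Borel set. In $x\in\mathbb D$, join two non-root points $y,z$ when $d(y,z)<d(y,\rho)+d(\rho,z)$. The components of this graph are open. With the root added, they are compact and prime, and by compactness only finitely many exceed any given height. Their wedge is $x$. This is the only decomposition of $x$ into primes, since no edge joins two factors of a wedge and the graph of a prime is connected.

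Thus taking the wedge is a continuous bijection from the non-zero point measures in $\fM$ carried by primes onto $\mathbb D$. Its inverse $x\mapsto N_x$ is Borel, by the Lusin--Souslin theorem. Under $\nu_{0,\Pi}$, the point measure of prime factors is $\sum_jN_{x_j}$, where $(x_j)$ is Poisson with intensity $\Pi$. It is infinitely divisible, and its L\'evy measure is the image of $\Pi$ under the injection $x\mapsto N_x$. The L\'evy measure of an infinitely divisible point process is determined by its law \cite[Chapter 3]{Ka}.
\end{proof}

\section{The tail condition}

\begin{lem}\label{lem:light}
A variable $H\ge0$ is $\beta$-light if and only if $b_n(x)\to0$ for every $x>0$.
\end{lem}

\begin{proof}
Let $g(s)=e^s\p(H>e^{\beta s})$, so that $g(s+u)\le e^ug(s)$ for $u\ge0$. By \eqref{eq:m21}, $b_n(e^{\beta y})=e^{-y}\E g(\sigma_n+y)$. If $R=(1/K,\dots,1/K)$, then $\sigma_n=n\log K$, and both conditions say that $g(s)\to0$. Otherwise the step has positive finite variance. Let $\bar g(t)$ be the average in \eqref{eq:light}.

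By the local limit theorem, lattice or not \cite{St}, there are $u,\delta>0$ such that $\p(s-u\le\sigma_n\le s)\ge\delta/\sqrt t$ for large $t$, $s\in[t,t+\sqrt t]$ and $n=\lfloor t/\bar\sigma\rfloor$. Since $\int_x^{x+u}g\le ue^ug(x)$, we get $\bar g(t)\le C\,\E g(\sigma_n)=Cb_n(1)$. This proves one implication.

Conversely, assume that $\bar g(t)\to0$, and fix $y$. We have
\begin{equation}\label{eq:loc}
\p(s\le\sigma_n+y\le s+1)\le Cn^{-1/2}\big(1+(s-n\bar\sigma)^2/n\big)^{-1}.
\end{equation}
To see this, split the walk into two halves, one of which must account for half the deviation. Apply Chebyshev's inequality to that half and \eqref{eq:esseen} to the other.

Now $g(x)\le e\int_{x-1}^xg$, so $g(x)=O(\sqrt x)$ as $x\to\infty$. The event $\{\sigma_n+y\le n\bar\sigma/2+1\}$ has probability $O(1/n)$, and so contributes $O(n^{-1/2})$ to $\E g(\sigma_n+y)$. For the rest, cut $[n\bar\sigma/2,\infty)$ into intervals of length $(n\bar\sigma/2)^{1/2}$, and index them by $k\in\mathbb Z$ starting from the one that contains $n\bar\sigma$. The integral of $g$ over the $k$-th interval is at most $C\sqrt{n(1+|k|)}\,\sup_{t\ge n\bar\sigma/2}\bar g(t)$. By \eqref{eq:loc},
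\[
\E g(\sigma_n+y)\le Cn^{-1/2}+C\sup_{t\ge n\bar\sigma/2}\bar g(t)\sum_{k\in\mathbb Z}\frac{\sqrt{1+|k|}}{1+k^2}\to0 .\qedhere
\]
\end{proof}

\end{document}
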